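# Unique continuation from the wall shear stress, and uniform stabilization of the Navier–Stokes equations by purely tangential, localized, finite dimensional boundary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasiecka, Priyasad and Triggiani stabilize an unstable Navier–Stokes equilibrium by a tangential boundary feedback coupled with an interior feedback. The interior control compensates for a missing unique continuation property: an Oseen eigenfunction whose velocity and shear stress vanish on a piece of the wall should be zero, with nothing assumed on its pressure. We prove this property, in dimensions two and three, whenever the piece contains one mildly singular point, such as a jump of the curvature or of its derivative. On such a piece, however small, every equilibrium, for every force and every viscosity, is stabilized at any rate by a linear, static, finite dimensional, purely tangential feedback. The result holds in the critical space $L^d$ and in the Besov spaces of those authors. A generic $C^2$ domain has this property on all pieces of its boundary, and so does a generic $C^\infty$ domain once a smooth force is fixed. Finally, for an arbitrary domain and an arbitrary flow, we prove unique continuation from the whole boundary for all viscosities outside a discrete set.

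## 1. Introduction

### 1.1 Controlled dynamic Navier–Stokes equations

Throughout, $\Omega\subset\mathbb R^d$, $d=2,3$, is bounded and connected. Its boundary $\Gamma$ is of class $C^{1,1}$, with outward normal $\nu$. A *patch* $\widetilde\Gamma$ is a nonempty relatively open subset of $\Gamma$. We fix $d<q<\infty$ and consider

$$
\begin{cases}
y_t-\nu_o\Delta y+(y\cdot\nabla)y+\nabla\pi=f,\qquad \operatorname{div}y=0&\text{in }(0,\infty)\times\Omega,\\
y=v&\text{on }(0,\infty)\times\Gamma,\\
y(0)=y_0&\text{in }\Omega,
\end{cases}\tag{1.1}
$$

where $\nu_o>0$ and $f\in L^q(\Omega)$. The only control is $v$. It is supported in $\widetilde\Gamma$ and is tangential: $v\cdot\nu=0$.

**Notation.** Spaces of scalar and vector functions are denoted alike. We write $(\nabla y)_{ij}=\partial_jy_i$ and $\langle u,w\rangle=\int_\Omega u\cdot w$. The ball of radius $r$ about $0$ is $B_r$, and $B_r^+=B_r\cap\{x_d>0\}$.

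### 1.2 Stationary Navier–Stokes equations

An *equilibrium* is a stationary solution $y_e\in W^{2,q}(\Omega)$ of (1.1) with $v=0$. Put

$$
L_ew=(y_e\cdot\nabla)w+(\nabla y_e)w,\qquad L_e^*\varphi=-(y_e\cdot\nabla)\varphi+(\nabla y_e)^T\varphi .
$$

For $1<r<\infty$, let $\mathbb P$ be the Helmholtz projection onto $L^r_\sigma(\Omega)$. The Stokes operator is $A=A_r=-\mathbb P\Delta$, with $\mathcal D(A_r)=W^{2,r}\cap W_0^{1,r}\cap L^r_\sigma$. The Oseen operator and its adjoint are $\mathcal A=-\nu_oA-\mathbb PL_e$ and $\mathcal A^*=-\nu_oA-\mathbb PL_e^*$.

### 1.3 The stabilization problem

We seek a linear operator $F$ of finite rank such that $v=F(y-y_e)$ makes $y_e$ exponentially stable. A tangential control acts on an adjoint eigenfunction only through its wall shear stress, and does not see its pressure. The problem therefore turns on the following property.

**(UC)** *For every $\lambda\in\mathbb C$, every solution $(\varphi,\pi)\in H^2(\Omega)\times H^1(\Omega)$ of*

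$$
\nu_o\Delta\varphi-L_e^*\varphi-\nabla\pi=\lambda\varphi,\quad \operatorname{div}\varphi=0,\quad \varphi|_\Gamma=0,\quad \partial_\nu\varphi|_{\widetilde\Gamma}=0\tag{1.2}
$$

*has $\varphi=0$.*

With $Y=y_e/\nu_o$, $\mu=\lambda/\nu_o$ and a rescaled pressure, the equation reads

$$
-\Delta\varphi-(Y\cdot\nabla)\varphi+\big((\nabla Y)^T+\mu\big)\varphi+\nabla\pi=0.\tag{1.3}
$$

Such a property is assumed in [B-L-T]. It is bypassed in [L-T] and [L-P-T] by adding an interior control. Its local version is Problem #1 of [L-P-T, Appendix C], and the case $\widetilde\Gamma=\Gamma$ is Problem #3 there.

### 1.4 Main results

#### 1.4.1 Preliminaries: singular points of the wall

**Definition 1.1.** A point $x_0\in\Gamma$ is *singular of order* $s\ge2$ if the following holds. In Cartesian coordinates centered at $x_0$, the domain is locally $\{x_d>h(x')\}$, with $h\in C^{1,1}$, $h(0)=0$, $\nabla h(0)=0$, and

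$$
h(x')=h_0(x')+h_*(x')+o(|x'|^s).\tag{1.4}
$$

Here $h_0$ is a polynomial, $h_*$ is continuous and positively homogeneous of degree $s$, and there is no polynomial $b\not\equiv0$ for which $bh_*$ is a polynomial.

**Examples.** (a) Suppose two smooth pieces meet at a point ($d=2$) or along a smooth curve ($d=3$), and first differ in a derivative of order $s\ge2$. Then $h_*=c(e\cdot x')_+^s$ with $c\ne0$ and $|e|=1$. This qualifies, because a polynomial vanishing on a half-space is zero. The case $s=2$ includes a stadium and a plane cavity with corners rounded by circular arcs. The case $s=3$ includes the knots of a cubic spline graph, which is of class $C^2$.

(b) The function $h_*=c|x'|^s$ qualifies if $c\neq0$ and $s$ is not an even integer. To see this, restrict to a line through $0$ on which $b\not\equiv0$.

#### 1.4.2 Unique continuation and stabilization

**Main Theorem A (unique continuation without the pressure).** *Let $\widetilde\Gamma$ contain a singular point $x_0$ of order $s$. Let $a\in W^{2,q}(\Omega)$ be a vector field and $B\in W^{1,q}(\Omega)$ a matrix field, both possibly complex. If $s>3$, assume also that $a\in W^{k,q}$ and $B\in W^{k-1,q}$ near $x_0$, for an integer $k\ge s-1$. Suppose $(\varphi,\pi)\in H^2(\Omega)\times H^1(\Omega)$ satisfies*

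$$
\begin{gathered}
-\Delta\varphi+(a\cdot\nabla)\varphi+B\varphi+\nabla\pi=0,\quad\operatorname{div}\varphi=0\quad\text{in }\Omega,\\
\varphi=\partial_\nu\varphi=0\quad\text{on }\widetilde\Gamma .
\end{gathered}\tag{1.5}
$$

*Then $\varphi=0$ and $\pi$ is constant. In particular, if $s\le3$, then (UC) holds for every viscosity, every force and every equilibrium.*

No condition is imposed on $\Gamma\setminus\widetilde\Gamma$. The last assertion follows from (1.3).

The Besov space of [L-P-T] is

$$
\widetilde B^{2-2/p}_{q,p}(\Omega)=\big(L^q_\sigma,\mathcal D(A_q)\big)_{1-1/p,\,p},\qquad 1<p<\frac{2q}{2q-1}.
$$

**Main Theorem B (no interior control).** *Let $\widetilde\Gamma$ contain a singular point of order $s\le3$, and let $\nu_o$, $f$ and the equilibrium $y_e$ be arbitrary. More generally, assume only (UC). Given $\gamma>0$, let $K$ be the largest geometric multiplicity of an eigenvalue of $\mathcal A$ in $\{\operatorname{Re}\lambda\ge-\gamma\}$, with $K=0$ if there is none.*

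*There are real Lipschitz tangential fields $g_1,\dots,g_K$, compactly supported in $\widetilde\Gamma$, and real $p_1,\dots,p_K\in W^{2,q}(\Omega)$, such that the feedback*

$$
v=F(y-y_e)=\sum_{i=1}^K\langle y-y_e,p_i\rangle\,g_i\tag{1.6}
$$

*has the following property. Let $X=L^d_\sigma(\Omega)$ or $X=\widetilde B^{2-2/p}_{q,p}(\Omega)$. If $\|y_0-y_e\|_X$ is small enough, then (1.1), (1.6) has a global solution $y\in C([0,\infty);X)$, unique in the class specified in Section 5, and*

$$
\|y(t)-y_e\|_X\le Ce^{-\gamma t}\|y_0-y_e\|_X,\qquad t\ge0.\tag{1.7}
$$

*With fewer than $K$ boundary fields, the linearized closed loop always retains spectrum in $\{\operatorname{Re}\lambda\ge-\gamma\}$.*

For small $\gamma$, the number $K$ is the number of boundary controllers used in [L-P-T].

#### 1.4.3 Generic walls and arbitrary walls

Let $\Omega_0$ be a $C^\infty$ domain whose closure lies in an open ball $\mathcal B$. For $2\le k\le\infty$, put

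$$
\Theta_k=\{\theta\in C^k(\overline{\mathcal B};\mathbb R^d):\ \sup|\nabla\theta|<1\},\qquad\Omega_\theta=(I+\theta)\Omega_0 .
$$

**Main Theorem C (generic walls).**

*(i) Let $2\le k<\infty$. For $\theta$ in a residual subset of $\Theta_k$, (UC) holds in $\Omega_\theta$ for every patch, every viscosity, every $f\in W^{k-2,q}(\Omega_\theta)$ and every equilibrium.*

*(ii) Let $f\in C^\infty(\mathbb R^d)$. For $\theta$ in a residual subset of $\Theta_\infty$, (UC) holds in $\Omega_\theta$ for every patch, every viscosity and every equilibrium with force $f$.*

The case $k=2$ is the setting of [L-P-T]. Thus the interior control can be removed in a generic domain of that class, for all flows at once.

**Main Theorem D (arbitrary walls).** *Let $t\mapsto Y(t)\in\mathcal D(A_q)$ be real analytic on an open interval $\mathcal I$. Assume one of the following:*

*(a) $\widetilde\Gamma=\Gamma$;*

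*(b) $\Gamma$ is real analytic, $\widetilde\Gamma$ meets each of its components, and each $Y(t)$ is real analytic on $\overline\Omega$.*

*If (UC) holds with $y_e/\nu_o=Y(t)$ for one $t$, then the values of $t$ for which it fails have no accumulation point in $\mathcal I$. Moreover, (UC) holds whenever $\|Y(t)\|_{W^{1,\infty}}\le c_\Omega$, for a constant $c_\Omega>0$.*

*In particular, taking $Y(t)=ty_e$: for a fixed flow $y_e$ and any $\varepsilon>0$, (UC) fails for at most finitely many $\nu_o\ge\varepsilon$.*

In the last statement the force varies with $\nu_o$ so as to maintain $y_e$. If instead $f$ is fixed, then $Y$ solves $AY+\mathbb P(Y\cdot\nabla)Y=\nu_o^{-2}\mathbb Pf$. Theorem D then applies along every analytic continuation of the branch issuing from $Y=0$.

### 1.5 Orientation

**Why the wall matters.** In the half-plane $x_2>0$, the pair $\varphi=(x_2^2,0)$, $\pi=2x_1$ solves the Stokes system with zero Cauchy data [F-L]. So the singular point cannot be dropped from Theorem A. In [L-P-T, Section 1.5] it is asserted that this example transfers to any portion of a bounded boundary, and that the interior control is therefore indispensable. Theorems A–C show that neither assertion holds in that generality.

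**The mechanism.** Magnify the flow near $x_0$. The wall then differs from a smooth reference wall by a small amount $\eta$. Since $\varphi$ vanishes to second order on the true wall, its size on the reference wall is of order $\eta^2$. We deduce that $\varphi$ is close to a smooth field whose gradient is $o(\eta)$ on the true wall. Up to an error $o(\eta)$, the wall then lies in the zero set of a smooth function, and this conflicts with (1.4).

The difficulty is that this function may be degenerate at $x_0$. Section 2 shows that the degeneracy has finite order. Section 3 deals with any finite order by using two scales. Sections 4 and 5 prove Theorem B, and Sections 6 and 7 prove Theorems C and D.

**What is not proved.** We do not claim (UC) for every smooth wall at every viscosity. We also give no bound on the feedback gain or on the size of the basin of attraction.

### 1.6 Comparison with the literature

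**Unique continuation.** Fabre and Lebeau [F-L] proved interior unique continuation, which also covers boundary data that include the pressure. Without the pressure, the earlier results on (UC) known to us concern $\widetilde\Gamma=\Gamma$. Triggiani [Tr.1], [Tr.2] treats small flows, and Barbu and Lasiecka [B-L] treat generic flows for $d=2$.

The closest antecedent of Theorem A is the work of Osses and Puel [O-P]. They use a corner for a different overdetermined problem, which concerns plane Stokes eigenfunctions and normal forces. The principle that an overdetermined problem forces a regular boundary goes back to [K-N] and [Wi], and appears in scattering theory in [B-P-S] and [C-V]. The reflection in Section 2 uses coordinates of the kind introduced in [A-E].

**Stabilization.** Boundary stabilization with a normal component allowed is developed in [Fur] and [Ray]. The passage from unique continuation to finite dimensional feedback, and the role of geometric multiplicity, are known; see [Ba-Ta], [L-T], [L-P-T]. We include a proof because a $C^{1,1}$ or $C^2$ wall need not carry tangential fields as regular as those used in [L-P-T]. The $L^d$ iteration is Kato's [Ka].

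**Controllability.** For the unforced equations, Liao, Lü, Wang and Zhang [L-L-W-Z] recently proved global controllability by normal controls. Huang, Liu, Zhang and Zhuo [H-L-Z-Z] obtained it for tangential controls when $d=3$. These open-loop constructions generate the missing components through the nonlinear term. They do not give (UC) or a linear static feedback.

## 2. Finite order of vanishing at a point of the patch

In Sections 2 and 3 we assume the hypotheses of Theorem A, with $k=2$ if $s\le3$, and use the coordinates of Definition 1.1. The boundary conditions give $\nabla\varphi=0$ on $\widetilde\Gamma$.

**Lemma 2.1.** *Put $G=(a\cdot\nabla)\varphi+B\varphi$. Then $G\in H^1(\Omega)$ and, in the weak sense,*

$$
-\Delta\pi=\operatorname{div}G\ \text{ in }\Omega,\qquad\partial_\nu\pi=0\ \text{ on }\widetilde\Gamma.\tag{2.1}
$$

*Moreover, $U=(\varphi,\pi)$ satisfies*

$$
|\Delta U|\le C|\nabla U|+V|U|,\qquad V\in L^q(\Omega).\tag{2.2}
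$$

*Proof.* Since $a\in W^{1,\infty}$ and $\varphi\in H^2\subset L^\infty$, we have $G\in H^1$, with zero trace on $\widetilde\Gamma$. Let $\zeta$ be smooth, with support meeting $\Gamma$ only in $\widetilde\Gamma$. Then $\langle\Delta\varphi,\nabla\zeta\rangle=\langle\varphi,\nabla\Delta\zeta\rangle=0$. Testing (1.5) with $\nabla\zeta$ gives (2.1). Because $\operatorname{div}\varphi=0$,

$$
\operatorname{div}G=\sum_{i,j}\partial_ia_j\,\partial_j\varphi_i+\operatorname{div}(B\varphi).
$$

Together with $\Delta\varphi=\nabla\pi+G$, this gives (2.2) with $V=C(1+|\nabla B|)$. ∎

For small $r>0$, set

$$
\Omega_r=r^{-1}\Omega,\quad\Gamma_r=r^{-1}\Gamma,\quad\varphi_r(x)=\varphi(rx),\quad N(r)=\|\varphi_r\|_{H^2(\Omega_r\cap B_1)}.
$$

The function $N$ is continuous.

**Proposition 2.2.** *If $\varphi\not\equiv0$, then $\limsup_{r\to0}r^{-m}N(r)=\infty$ for some integer $m\ge1$.*

*Proof.* Suppose $N(r)=O(r^m)$ for all $m$. By (1.5), the same holds for $\|\nabla\pi\|_{L^2(\Omega\cap B_r)}$. Poincaré's inequality at dyadic radii shows that the means of $\pi$ over $\Omega\cap B_r$ converge faster than any power of $r$. After subtracting their limit from $\pi$,

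$$
\|U\|_{H^1(\Omega\cap B_r)}=O(r^m)\quad\text{for all }m.\tag{2.3}
$$

*Step 1: reflection.* Take $\varrho\in C_c^\infty(\mathbb R^{d-1})$ with integral one, and put

$$
\Psi(\xi',t)=\Big(\xi'-t\int\varrho(z)\nabla h(\xi'-tz)\,dz,\ \ h(\xi')+t\Big).
$$

The first derivatives of $t\int\varrho(z)\nabla h(\xi'-tz)\,dz$ are integrals of $\nabla h(\xi'-tz)$ against $\partial_j\varrho$ or $\varrho-\operatorname{div}(z\varrho)$. They are therefore Lipschitz. Since $\nabla\Psi(0)=I$, the map $\Psi$ is a local $C^{1,1}$ diffeomorphism taking $\{t>0\}$ to $\Omega$. At $t=0$, the vector $\partial_t\Psi=(-\nabla h,1)$ is normal to the wall.

Consequently, the Lipschitz matrix

$$
\mathsf A=(\det\nabla\Psi)(\nabla\Psi)^{-1}(\nabla\Psi)^{-T}
$$

satisfies $\mathsf A_{jd}=\mathsf A_{dj}=0$ at $t=0$ for $j<d$. Extend these entries from $t>0$ as odd functions of $t$, and the others as even functions. The extension is Lipschitz and elliptic.

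Every component of $U$ has zero Neumann data on $\widetilde\Gamma$. Hence the even extension $u$ of $U\circ\Psi$ has $\operatorname{div}(\mathsf A\nabla u)\in L^2$ near $0$, with no term supported on $t=0$. It follows that $u\in H^2$ near $0$ and, with a new $V\in L^q$,

$$
|\operatorname{div}(\mathsf A\nabla u)|\le C|\nabla u|+V|u|.\tag{2.4}
$$

*Step 2: Carleman estimate.* Let $\chi$ be a cutoff equal to one near $0$ and supported in the ball of (A.1). Apply (A.1) to the components of $z=\chi u$. This is legitimate: a further cutoff at distance $\varepsilon$ from $0$ produces terms that tend to zero with $\varepsilon$, by (2.3).

Since $q>d$, the Hölder and Sobolev inequalities give

$$
\begin{aligned}
\int w^{2-2\alpha}V^2|z|^2&\le C\|w^{1-\alpha}z\|_{H^1}^2\\
&\le C\int\big(w^{2-2\alpha}|\nabla z|^2+\alpha^2w^{-2\alpha}|z|^2\big).
\end{aligned}
$$

For large $\alpha$, both terms of (2.4) are thus absorbed by the left side of (A.1). We obtain

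$$
\alpha^3\int w^{-1-2\alpha}|\chi u|^2\le C\int_{\operatorname{supp}\nabla\chi}w^{2-2\alpha}\big(|u|^2+|\nabla u|^2\big).
$$

Letting $\alpha\to\infty$ shows that $u=0$ on a ball about $0$, whose radius depends only on $w$ and $\chi$.

*Step 3: propagation.* Step 2 also applies to (2.2) at interior points, with $\mathsf A=I$. The resulting radius is uniform on compact subsets of $\Omega$. A chain of balls gives $U=0$ in $\Omega$, a contradiction. ∎

## 3. Approximation by smooth fields near the singular point. Proof of Theorem A

Constants in this section are independent of the small scale $\rho$. Put

$$
\pi_\rho=\rho\,\pi(\rho\,\cdot),\quad a_\rho=\rho\,a(\rho\,\cdot),\quad \mathsf B_\rho=\rho^2B(\rho\,\cdot),
$$

and let $h_\rho=\rho^{-1}h(\rho\,\cdot)$ and $h_{0,\rho}=\rho^{-1}h_0(\rho\,\cdot)$. The pair $(\varphi_\rho,\pi_\rho)$ solves (1.5) in $\Omega_\rho\cap B_1$ with coefficients $a_\rho,\mathsf B_\rho$. These tend to zero in $W^{1,\infty}$ and $W^{1,q}$, respectively. Also, $h_\rho\to0$ in $C^{1,1}$ and $h_{0,\rho}\to0$ in $C^\infty$ on $\{|x'|\le1\}$.

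**Lemma 3.1.** *For small $\rho$,*

$$
\|\varphi_\rho\|_{H^3(\Omega_\rho\cap B_{2/3})}+\|\nabla\pi_\rho\|_{H^1(\Omega_\rho\cap B_{2/3})}\le CN(\rho).
$$

*Proof.* Let $G_\rho=(a_\rho\cdot\nabla)\varphi_\rho+\mathsf B_\rho\varphi_\rho$. On $\Omega_\rho\cap B_1$ we have $\|G_\rho\|_{H^1}+\|\nabla\pi_\rho\|_{L^2}\le CN(\rho)$. The local Neumann estimate for (2.1) bounds $\nabla\pi_\rho$ in $H^1(\Omega_\rho\cap B_{3/4})$. Each $\partial_j\varphi_\rho$ has zero trace on the wall, and its Laplacian is $\partial_j(\nabla\pi_\rho+G_\rho)\in L^2$. The local Dirichlet estimate completes the proof. ∎

At scale $\rho$, the singular part of the wall has size $\rho^{s-1}$. The essential point of the next result is that the error in (3.3) is smaller.

**Proposition 3.2.** *Let $\epsilon=\min\{1-d/q,\,1/8\}$. For small $\rho$ there is $\psi\in C^\infty(B_{1/6})$ such that*

$$
\|\psi\|_{C^j(B_{1/6})}\le C_jN(\rho)\quad\text{for all }j,\tag{3.1}
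$$

$$
\|\varphi_\rho-\psi\|_{H^2(\Omega_\rho\cap B_{1/6})}\le C\rho^{\epsilon}N(\rho),\tag{3.2}
$$

$$
\|\nabla\psi\|_{L^2(\Gamma_\rho\cap B_{1/6})}\le C\rho^{s-1+\epsilon}N(\rho).\tag{3.3}
$$

*Proof.* By linearity we may assume $N(\rho)=1$. Lemma 3.1 and the extension theorem for Lipschitz domains give $\phi$ and $\varpi$, bounded in $H^3(\mathbb R^d)$ and $H^2(\mathbb R^d)$, with $\phi=\varphi_\rho$ and $\nabla\varpi=\nabla\pi_\rho$ on $\Omega_\rho\cap B_{1/2}$.

*Step 1: a smooth reference problem.* By (1.4), there is a fixed $C_0$ such that

$$
|h_\rho-h_{0,\rho}|\le\eta:=C_0\rho^{s-1}\quad\text{for }|x'|\le1.
$$

Put $\ell=h_{0,\rho}-\eta$, so that $\ell\le h_\rho\le\ell+2\eta$. Fix a smooth domain $\mathcal O_0$ with $B^+_{1/4}\subset\mathcal O_0\subset B^+_{1/3}$. Let $\mathcal O$ be its image under $x\mapsto(x',x_d+\ell(x'))$. This map tends to the identity in $C^\infty$. For small $\rho$,

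$$
\Omega_\rho\cap B_{1/5}\subset\{x_d>\ell\}\cap B_{1/5}\subset\mathcal O\subset B_{1/2}.
$$

Put $\kappa=1-d/q$. Near $0$ we have $a\in C^{k-1,\kappa}$ and $B\in C^{k-2,\kappa}$. Let $a^0,B^0$ be their Taylor polynomials of degrees $k-1$ and $k-2$, and let $a^0_\rho,\mathsf B^0_\rho$ be their rescalings. Then, on $\Omega_\rho\cap B_1$,

$$
|a_\rho-a^0_\rho|+|\mathsf B_\rho-\mathsf B^0_\rho|\le C\rho^{k+\kappa}\le C\rho^{s-1+\kappa}.\tag{3.4}
$$

Define $\mathcal M=-\Delta+a^0_\rho\cdot\nabla+\mathsf B^0_\rho$. Its lower order coefficients tend to zero in $C^\infty$. Hence the Stokes theory of Appendix A(c) holds for $\mathcal M$ on $\mathcal O$, uniformly for small $\rho$.

*Step 2: estimates in a thin layer.* Let

$$
S=\{|x'|<1/3,\ \ell(x')<x_d<\ell(x')+2\eta\}.
$$

Up to a null set, $S$ contains $\mathcal O\setminus\Omega_\rho$. Apply the trace theorem on each graph $x_d=\ell+c$ and integrate over $0<c<2\eta$. This gives

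$$
\|\nabla^2\phi\|_{L^2(S)}+\|\nabla\varpi\|_{L^2(S)}\le C\eta^{1/2}.\tag{3.5}
$$

Each vertical segment of $\overline S$ meets the wall, where $\phi=\nabla\phi=0$. The one-dimensional Poincaré inequality, used twice, yields

$$
\|\nabla\phi\|_{L^2(S)}\le C\eta^{3/2},\qquad\|\phi\|_{L^2(S)}\le C\eta^{5/2}.\tag{3.6}
$$

On $\mathcal O$ put $\chi=(1-(x_d-\ell)/\eta)_+$. Both $\chi\phi$ and $\operatorname{div}\phi$ vanish outside $\overline S$, so

$$
\|\chi\phi\|_{H^1(\mathcal O)}+\|\operatorname{div}\phi\|_{L^2(\mathcal O)}\le C\eta^{3/2}.\tag{3.7}
$$

Write $\mathcal M\phi+\nabla\varpi=E_1+E_2$, where $E_1$ is the part in $\Omega_\rho$ and $E_2$ the part outside. By the equation for $\varphi_\rho$,

$$
E_1=\mathbf 1_{\Omega_\rho}\big[(a^0_\rho-a_\rho)\cdot\nabla\varphi_\rho+(\mathsf B^0_\rho-\mathsf B_\rho)\varphi_\rho\big].
$$

The bracket is bounded in $H^1$ and has zero trace on the wall. With (3.4), this gives

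$$
\|E_1\|_{L^2(\mathcal O)}\le C\rho^{s-1+\kappa},\qquad\|E_1\|_{H^1(\mathcal O)}\le C.\tag{3.8}
$$

By (3.5) and (3.6), $\|E_2\|_{L^2}\le C\eta^{1/2}$. Every $\zeta\in H_0^1(\mathcal O)$, extended by zero, satisfies $\|\zeta\|_{L^2(S)}\le2\eta\|\nabla\zeta\|_{L^2}$. Therefore

$$
\|E_2\|_{H^{-1}(\mathcal O)}\le C\eta^{3/2}.\tag{3.9}
$$

*Step 3: removal of the errors.* Let $c$ be the mean of $\operatorname{div}(\phi-\chi\phi)$ over $\mathcal O$. Then $|c|\le C\eta^{3/2}$. Solve in $\mathcal O$

$$
\begin{aligned}
\mathcal Mw_1+\nabla\varpi_1&=E_1,&\operatorname{div}w_1&=0,&w_1|_{\partial\mathcal O}&=0,\\
\mathcal Mw_2+\nabla\varpi_2&=E_2,&\operatorname{div}w_2&=\operatorname{div}\phi-c,&w_2|_{\partial\mathcal O}&=\chi\phi .
\end{aligned}
$$

The choice of $c$ makes the second problem compatible. By (3.7)–(3.9),

$$
\|w_1\|_{H^2}\le C\rho^{s-1+\kappa},\qquad\|w_1\|_{H^3}\le C,\qquad\|w_2\|_{H^1}\le C\eta^{3/2}.\tag{3.10}
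$$

Set $\psi=\phi-w_1-w_2$. This field is bounded in $H^1(\mathcal O)$, and $\mathcal M\psi$ is a gradient. Its divergence is the constant $c$. It vanishes on $\partial\mathcal O\cap\{x_d=\ell\}$, since $\chi=1$ there. Local regularity at this smooth boundary bounds all its derivatives on $\mathcal O\cap B_{1/6}$. Extending it to $B_{1/6}$ gives (3.1).

*Step 4: interpolation.* It follows that $w_2=\phi-w_1-\psi$ is bounded in $H^3(\Omega_\rho\cap B_{1/6})$. On this uniformly Lipschitz domain, interpolation and the multiplicative trace inequality give

$$
\|w_2\|_{H^2}\le C\|w_2\|_{H^1}^{1/2}\|w_2\|_{H^3}^{1/2}\le C\eta^{3/4},
$$

$$
\|\nabla w_2\|_{L^2(\Gamma_\rho\cap B_{1/6})}\le C\|w_2\|_{H^1}^{1/2}\|w_2\|_{H^2}^{1/2}\le C\eta^{9/8}.
$$

The first bound and (3.10) prove (3.2). On the wall, $\nabla\psi=-\nabla w_1-\nabla w_2$. Since $s\ge2$, we have $\eta^{9/8}\le C\rho^{s-1+1/8}$, and (3.3) follows. ∎

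**Proof of Theorem A.** Suppose $\varphi\not\equiv0$.

*Step 1: choice of scales.* Take $m$ from Proposition 2.2 and fix a small $r_0$. Let $r_n$ maximize $r^{-m}N(r)$ on $[1/n,r_0]$. Then $r_n\to0$ and

$$
N(\rho)\le(\rho/r_n)^mN(r_n)\qquad\text{for }r_n\le\rho\le r_0.\tag{3.11}
$$

Choose $\delta\in(0,1)$ small, and then an integer $M\ge2$ large, so that

$$
\begin{gathered}
(1-\delta)\epsilon>\delta(m+d/2),\qquad(1-\delta)(s-1+\epsilon)-\delta m>s-1,\\
\delta(M+1-m)>s-1.
\end{gathered}\tag{3.12}
$$

Write $r=r_n$, $\rho=r^{1-\delta}$ and $t=r/\rho=r^\delta$. Let $T$ be the Taylor polynomial of degree $M$, at $0$, of the field $\psi$ given by Proposition 3.2 at scale $\rho$. Define

$$
u_n=\frac{\varphi_r}{N(r)},\qquad P_n(x)=\frac{T(tx)}{N(r)}.
$$

We have $\varphi_r(x)=\varphi_\rho(tx)$. By (3.1), the function $(\psi-T)(t\,\cdot)$ has $C^2(B_1)$ norm at most $Ct^{M+1}N(\rho)$. Rescaling (3.2) and (3.3), and using (3.11) and (3.12), we obtain

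$$
\|u_n-P_n\|_{H^2(\Omega_r\cap B_1)}\le Ct^{-m}\big(t^{-d/2}\rho^\epsilon+t^{M+1}\big)=o(1),\tag{3.13}
$$

$$
\|\nabla P_n\|_{L^2(\Gamma_r\cap B_1)}\le Ct^{-m}\big(t^{(3-d)/2}\rho^{s-1+\epsilon}+t^{M+1}\big)=o(r^{s-1}).\tag{3.14}
$$

*Step 2: the limit is nontrivial on the wall.* The $P_n$ have degree at most $M$, and $\|u_n\|_{H^2(\Omega_r\cap B_1)}=1$. By (3.13), a subsequence of $P_n$ converges to a polynomial field $P$ with $\|P\|_{H^2(B_1^+)}=1$. Passing to the limit in the equations and traces gives

$$
\operatorname{div}P=0,\qquad\operatorname{curl}\Delta P=0,\qquad P=\nabla P=0\ \text{ on }\{x_d=0\}.
$$

Thus $\Delta P=\nabla Q$ for a harmonic polynomial $Q$. Put

$$
b(x')=\partial_d^2P(x',0)=\nabla Q(x',0).
$$

If $b\equiv0$, then $Q-Q(0)$ has zero Cauchy data, so $Q$ is constant. Then $P$ is harmonic with zero Cauchy data, so $P=0$. This is impossible, and hence $b\not\equiv0$.

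*Step 3: contradiction.* By (1.4), $h_r-h_{0,r}=r^{s-1}(h_*+o(1))$ uniformly for $|x'|\le1/2$. Therefore

$$
\partial_dP_n\big(x',h_r(x')\big)=R_n(x')+r^{s-1}\big(b(x')h_*(x')+o(1)\big),
$$

where $R_n(x')=\partial_dP_n(x',h_{0,r}(x'))$ is a polynomial of degree bounded independently of $n$. By (3.14),

$$
-r^{1-s}R_n\longrightarrow bh_*\quad\text{in }L^2(\{|x'|<1/2\}).
$$

Polynomials of bounded degree form a closed subspace, so $bh_*$ equals a polynomial on this ball. The equality extends to $\mathbb R^{d-1}$, since both sides are real analytic along each open ray from $0$. A nonzero real or imaginary part of a component of $b$ now contradicts Definition 1.1.

Hence $\varphi=0$, and then $\nabla\pi=0$. ∎

## 4. Uniform stabilization of the linearized problem by tangential feedback alone

Assume (UC). Let $\mathcal G$ be the space of real Lipschitz tangential fields compactly supported in $\widetilde\Gamma$. For $g\in\mathcal G$, let $Dg$ solve the homogeneous stationary Stokes equations with boundary value $g$. Then $Dg\in W^{1,r}\cap L^r_\sigma$ for all $1<r<\infty$. All operators are complexified when spectra are discussed.

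For $w=\zeta+Dg$ with $\zeta\in\mathcal D(A_r)$, put

$$
\mathcal Lw=-\nu_oA\zeta-\mathbb PL_ew.
$$

This differs from $\nu_o\Delta w-L_ew$ by a gradient. If $u\in\mathcal D(A_{r'})$, then $\int\nabla Dg:\nabla u=0$. Green's formula gives

$$
\begin{gathered}
\langle Dg,Au\rangle=-\int_\Gamma g\cdot\partial_\nu u,\\
\langle\mathcal Lw,u\rangle=\langle w,\mathcal A^*u\rangle-\nu_o\int_\Gamma g\cdot\partial_\nu u.
\end{gathered}\tag{4.1}
$$

For $F$ as in (1.6), the linearized closed-loop operator $\mathbb A_F$ is the restriction of $\mathcal L$ to

$$
\mathcal D(\mathbb A_F)=\{z\in L^r_\sigma:\ z-DFz\in\mathcal D(A_r)\}.
$$

**Theorem 4.1.** *There is $F$ as in Theorem B with the following properties, for all $1<r<\infty$. The operator $\mathbb A_F$ generates an analytic semigroup on $L^r_\sigma$ with spectral bound less than $-\gamma$. The operator $\mathbb A_F+\gamma$ has maximal $L^p$ regularity on $(0,\infty)$. For $j=0,1$ and $r\le r_1<\infty$,*

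$$
\|\nabla^je^{t\mathbb A_F}z\|_{L^{r_1}}\le Ct^{-\frac j2-\frac d2(\frac1r-\frac1{r_1})}e^{-\gamma t}\|z\|_{L^r}.\tag{4.2}
$$

*For $r=q$ and $1<p<2q/(2q-1)$, we have $(L^q_\sigma,\mathcal D(\mathbb A_F))_{1-1/p,p}=\widetilde B^{2-2/p}_{q,p}(\Omega)$.*

*Proof.* Let $\Pi$ be the spectral projection of $\mathcal A$ for the finitely many eigenvalues with $\operatorname{Re}\lambda\ge-\gamma$. It is real. By Stokes regularity, the generalized eigenfunctions of $\mathcal A$ and $\mathcal A^*$ lie in every $\mathcal D(A_r)$, so $\Pi$ does not depend on $r$.

*Step 1: the boundary fields.* Let $E_\lambda$ be the adjoint eigenspace for one of these eigenvalues. For $\varphi\in E_\lambda$, we have $\partial_\nu\varphi\cdot\nu=\operatorname{div}\varphi=0$ on $\Gamma$. Since $\nu$ is Lipschitz, $\mathcal G$ contains the tangential part of every smooth field whose support meets $\Gamma$ only in $\widetilde\Gamma$. By (UC), the functionals

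$$
\varphi\mapsto\int_\Gamma g\cdot\partial_\nu\varphi,\qquad g\in\mathcal G,
$$

therefore separate the points of $E_\lambda$.

Choose a finite dimensional $\mathcal G_0\subset\mathcal G$ which does so for all these eigenvalues. Since $\dim E_\lambda\le K$, some maximal minor of the map

$$
E_\lambda\ni\varphi\mapsto\Big(\int_\Gamma g_i\cdot\partial_\nu\varphi\Big)_{i=1}^K\tag{4.3}
$$

is a nonzero polynomial in $(g_1,\dots,g_K)\in\mathcal G_0^K$. Choose the $g_i$ outside these finitely many zero sets. All the maps (4.3) are then injective.

*Step 2: pole placement.* Put $b_i=\Pi\mathcal L(I-\Pi)Dg_i$. For $\varphi\in E_\lambda$, (4.1) gives

$$
\langle b_i,\varphi\rangle=-\nu_o\int_\Gamma g_i\cdot\partial_\nu\varphi.
$$

By the Hautus test, $\mathcal A$ restricted to $\operatorname{ran}\Pi$, with input vectors $b_i$, is a controllable real system. Hence there are real $p_i\in\operatorname{ran}\Pi^*$ such that

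$$
w\mapsto\mathcal Aw+\sum_i\langle w,p_i\rangle b_i,\qquad w\in\operatorname{ran}\Pi,\tag{4.4}
$$

has its spectrum in $\{\operatorname{Re}\lambda<-\gamma\}$. This defines $F$, and $F=F\Pi$.

*Step 3: reduction to a bounded perturbation.* Put $J=(I-\Pi)DF$. Then $J=J\Pi$, $\Pi J=0$ and $J^2=0$. Thus $I+J$ has inverse $I-J$. Since $z-Jz=z-DFz+\Pi DFz$, the map $I-J$ takes $\mathcal D(\mathbb A_F)$ onto $\mathcal D(A_r)$. Moreover,

$$
(I-J)\mathbb A_F(I+J)=\mathcal A+\mathcal K,\qquad\mathcal K=-J\mathcal A\Pi+(I-J)\mathcal LJ.
$$

The operator $\mathcal K=\mathcal K\Pi$ is bounded and has finite rank. With respect to $\operatorname{ran}\Pi\oplus\ker\Pi$, the operator $\mathcal A+\mathcal K$ is triangular. Its diagonal blocks are (4.4) and $\mathcal A|_{\ker\Pi}$, so its spectral bound is less than $-\gamma$.

Analyticity and maximal regularity follow from Appendix A(d). Estimate (4.2) for $\mathcal A+\mathcal K$ follows from analyticity, the Gagliardo–Nirenberg inequality and the semigroup property. It transfers to $\mathbb A_F$ because $J:L^r_\sigma\to W^{1,r_1}$ is bounded.

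*Step 4: the trace space.* Let $t\ge1$, $\xi\in L^{q'}_\sigma$ and $u=(t+A_{q'})^{-1}\xi$. By (4.1), the trace inequality and the resolvent estimate,

$$
\begin{aligned}
|\langle A(t+A)^{-1}Dg,\xi\rangle|&=\Big|\int_\Gamma g\cdot\partial_\nu u\Big|\\
&\le C\|u\|_{W^{1,q'}}^{1/q}\|u\|_{W^{2,q'}}^{1/q'}\le Ct^{-1/(2q)}\|\xi\|_{L^{q'}}.
\end{aligned}
$$

Thus $Dg\in(L^q_\sigma,\mathcal D(A_q))_{1/(2q),\infty}$. This space is contained in $\widetilde B^{2-2/p}_{q,p}$, because $1-1/p<1/(2q)$. So $I+J$ is an automorphism of $\widetilde B^{2-2/p}_{q,p}$, and the last assertion follows from Step 3. ∎

## 5. Well-posedness and local exponential decay of the nonlinear problem. Proof of Theorem B

For $z=y-y_e$, the closed-loop system is $z_t=\mathbb A_Fz-\mathbb P(z\cdot\nabla)z$. We solve it in the form

$$
\begin{gathered}
z=e^{t\mathbb A_F}z_0-\mathcal Q(z,z),\\
\mathcal Q(z,\tilde z)(t)=\int_0^te^{(t-\tau)\mathbb A_F}\,\mathbb P(z\cdot\nabla)\tilde z(\tau)\,d\tau.
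\end{gathered}\tag{5.1}
$$

It suffices to find a Banach space $\mathbb E\subset C([0,\infty);X)$ whose norm controls $\sup_te^{\gamma t}\|z(t)\|_X$, and such that

$$
\|e^{t\mathbb A_F}z_0\|_{\mathbb E}\le C\|z_0\|_X,\qquad\|\mathcal Q(z,\tilde z)\|_{\mathbb E}\le C\|z\|_{\mathbb E}\|\tilde z\|_{\mathbb E}.\tag{5.2}
$$

The contraction principle then gives, for small $z_0$, a unique solution in a small ball of $\mathbb E$. It satisfies $\|z\|_{\mathbb E}\le2C\|z_0\|_X$, which implies (1.7).

*Case 1: $X=L^d_\sigma$.* Take

$$
\|z\|_{\mathbb E}=\sup_{t>0}e^{\gamma t}\big(\|z\|_{L^d}+t^{1/4}\|z\|_{L^{2d}}+t^{1/2}\|\nabla z\|_{L^d}\big),
$$

on those $z\in C([0,\infty);X)$ for which the last two terms tend to zero as $t\to0$. The first bound in (5.2) follows from (4.2). The limits at zero hold by density of smooth data. Next,

$$
\|(z\cdot\nabla)\tilde z(\tau)\|_{L^{2d/3}}\le e^{-2\gamma\tau}\tau^{-3/4}\|z\|_{\mathbb E}\|\tilde z\|_{\mathbb E}.
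$$

Starting from $L^{2d/3}$, estimate (4.2) gives the singularities $(t-\tau)^{-\beta}$, with $\beta=\frac14,\frac12,\frac34$ for the three norms. Since $\int_0^t(t-\tau)^{-\beta}\tau^{-3/4}d\tau=C_\beta t^{1/4-\beta}$, the second bound follows, as do the required limits at zero.

*Case 2: $X=\widetilde B^{2-2/p}_{q,p}$.* Let $\mathbb E$ consist of those $z$ with

$$
e^{\gamma t}z\in L^p(0,\infty;\mathcal D(\mathbb A_F))\cap W^{1,p}(0,\infty;L^q_\sigma).
$$

Its trace space is $X$ by Theorem 4.1. This gives the embedding and the first bound in (5.2). Split $\tilde z=(I-J)\tilde z+J\tilde z$ and use $W^{1,q}\subset L^\infty$:

$$
\begin{aligned}
\|(z\cdot\nabla)\tilde z\|_{L^q}&\le\|z\|_{L^q}\|\nabla(I-J)\tilde z\|_{L^\infty}+\|z\|_{L^\infty}\|\nabla J\tilde z\|_{L^q}\\
&\le C\big(\|z\|_{L^q}\|\tilde z\|_{\mathcal D(\mathbb A_F)}+\|z\|_{\mathcal D(\mathbb A_F)}\|\tilde z\|_{L^q}\big).
\end{aligned}
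$$

Integration in time and maximal regularity give the second bound.

*Minimality of $K$.* With fewer than $K$ fields, some map (4.3) has a nonzero $\varphi$ in its kernel. By (4.1), $\langle(\mathbb A_F-\lambda)z,\varphi\rangle=0$ for all $z\in\mathcal D(\mathbb A_F)$. Hence $\lambda$ remains in the spectrum. ∎

## 6. Generic walls. Proof of Theorem C

Let $(\Sigma_j)$ be a countable base of patches of $\partial\Omega_0$. For finite $k$, let $Z_{j,m}$ be the set of $\theta\in\Theta_k$ for which (UC) fails on $(I+\theta)\Sigma_j$, for some $\mu$ and some solenoidal $Y$ vanishing on $\partial\Omega_\theta$, subject to

$$
\|Y\circ(I+\theta)\|_{W^{k,q}(\Omega_0)}+|\mu|\le m.
$$

By Appendix A(c) and bootstrapping, an equilibrium with $f\in W^{k-2,q}$ on a $C^k$ domain belongs to $W^{k,q}$. For (i), it therefore suffices to show that each $Z_{j,m}$ is closed and has empty interior.

*Step 1: closedness.* Let $\theta_n\to\theta$ in $\Theta_k$, with corresponding $Y_n,\mu_n,\varphi_n,\pi_n$ and $\|\varphi_n\|_{L^2}=1$. Testing (1.3) with $\overline{\varphi_n}$ bounds $\varphi_n$ in $H^1$.

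Pull the equations back to $\Omega_0$. Since $\theta_n\to\theta$ in $C^2$, the pulled-back Stokes systems converge in norm as operators

$$
(H^2\cap H_0^1)\times(H^1/\mathbb C)\longrightarrow L^2\times H^1.
$$

The limit operator is bounded below. So the pull-backs of $(\varphi_n,\pi_n)$ are bounded in $H^2\times(H^1/\mathbb C)$. Along a subsequence they converge weakly, $\mu_n$ converges, and the pull-backs of $Y_n$ converge weakly in $W^{k,q}$ and strongly in $C^1$. The equations, the boundary conditions and the normalization pass to the limit. Thus $\theta\in Z_{j,m}$.

*Step 2: empty interior.* It is enough to approximate a smooth $\theta$. Choose coordinates centered at a point of $(I+\theta)\Sigma_j$, in which the wall is a smooth graph $h$ with $\nabla h(0)=0$. With a cutoff $\chi$ equal to one near $0$, put

$$
I+\theta_\varepsilon=\big(I+\varepsilon\chi\,|x'|^{k+1/2}e_d\big)\circ(I+\theta).
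$$

Then $\theta_\varepsilon\to\theta$ in $C^k$. The new wall is locally $h+\varepsilon|x'|^{k+1/2}$, so it has a singular point of order $s=k+\frac12$. Since $k\ge s-1$, Theorem A gives $\theta_\varepsilon\notin Z_{j,m}$. This proves (i).

*Step 3: smooth walls.* Define $Z^f_{j,m}\subset\Theta_2$ as above with $k=2$, requiring also that $\nu_oY$ be an equilibrium with force $f$ for some $\nu_o\in[1/m,m]$. The stationary equations also pass to the limit in Step 1, so this set is closed in $\Theta_2$.

Let $\theta\in\Theta_\infty$ and fix any finite $k\ge2$. All equilibria with force $f$ on the domain $\Omega_{\theta_\varepsilon}$ of Step 2 belong to $W^{k,q}$. Hence $\theta_\varepsilon\notin Z^f_{j,m}$. Since $Z^f_{j,m}$ is closed, smooth maps sufficiently close to $\theta_\varepsilon$ in $C^k$ are also outside it. As $k$ is arbitrary, $\Theta_\infty\setminus Z^f_{j,m}$ is open and dense in $\Theta_\infty$. Intersecting over $j,m$ proves (ii). ∎

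## 7. Overdetermination on the entire boundary. Proof of Theorem D

In case (b), $\partial_\nu\varphi$ is real analytic on $\Gamma$ by Appendix A(e), and so vanishes on all of $\Gamma$. We need only treat case (a), where $\varphi\in H_0^2(\Omega)$. In this section $\|\cdot\|$ is the $L^2$ norm. It is essential to allow complex $Y$.

**Lemma 7.1.** *Let $Y$ be complex and solenoidal, with $\|Y\|_{W^{1,\infty}}\le R$. If a nonzero solenoidal $\varphi\in H_0^2(\Omega)$ solves (1.3), then*

$$
\|\nabla\varphi\|\le C_R\|\nabla Y\|_{L^\infty}\|\varphi\|,\qquad|\mu|\le C_R.\tag{7.1}
$$

*Proof. Step 1: the pressure.* Both $\Delta\varphi$ and $(Y\cdot\nabla)\varphi-(\nabla Y)\varphi$ are divergences of antisymmetric matrices with entries in $H^1_0$. Like $\varphi$, they are therefore orthogonal to gradients. By (1.3), $\nabla\pi$ is the orthogonal projection of $(\nabla Y-(\nabla Y)^T)\varphi$ onto gradients. Consequently,

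$$
\|(\Delta-\mu)\varphi+(Y\cdot\nabla)\varphi\|\le3\|\nabla Y\|_{L^\infty}\|\varphi\|.\tag{7.2}
$$

*Step 2: an estimate uniform in $\mu$.* Put $u=e^{\tau|x|^2/2}\varphi$, with $\tau>0$. Then $e^{\tau|x|^2/2}(\Delta-\mu)\varphi=(S_++S_-)u$, where

$$
S_+=\Delta+\tau^2|x|^2-\operatorname{Re}\mu,\qquad S_-=-\tau(2x\cdot\nabla+d)-i\operatorname{Im}\mu.
$$

These operators are symmetric and antisymmetric, respectively, and $[S_+,S_-]=-4\tau\Delta+4\tau^3|x|^2$. For test functions, and by density on $H_0^2$,

$$
\begin{aligned}
\|e^{\tau|x|^2/2}(\Delta-\mu)\varphi\|^2&\ge4\tau\|\nabla u\|^2+4\tau^3\||x|u\|^2\\
&\ge2\tau\|e^{\tau|x|^2/2}\nabla\varphi\|^2.
\end{aligned}
$$

Take $\sqrt{2\tau}=R+1$ and absorb the first order term. Then (7.2) gives the first bound in (7.1). Testing (1.3) with $\overline\varphi$ gives the second. ∎

**Proof of Theorem D.** By (7.1) and Poincaré's inequality, (UC) holds when $\|Y\|_{W^{1,\infty}}$ is small. This recovers the small-flow result of [Tr.1], [Tr.2].

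Extend $Y(t)$ holomorphically to a connected complex neighborhood $\mathcal U$ of $\mathcal I$. Define a holomorphic family of operators $\mathcal T(t,\mu):H_0^2\cap L^2_\sigma\to L^2_\sigma$ by

$$
\mathcal T(t,\mu)\varphi=-\Delta\varphi+\mu\varphi+\mathbb P\big[-(Y(t)\cdot\nabla)\varphi+(\nabla Y(t))^T\varphi\big].
$$

The Laplacian is bounded below on $H_0^2$, and the other terms are compact. So each $\mathcal T(t,\mu)$ has closed range and finite dimensional kernel. Let $\mathcal Z\subset\mathcal U\times\mathbb C$ be the set where it is not injective. This set is closed.

We claim that $\mathcal Z$ is complex analytic. At one of its points, let $\mathcal N$ and $\mathcal R$ be the kernel and range. The block $\mathcal N^\perp\to\mathcal R$ of $\mathcal T$ stays invertible nearby. Eliminating it gives a holomorphic family of maps $\mathcal N\to\mathcal R^\perp$, which are injective exactly when $\mathcal T$ is. Locally, $\mathcal Z$ is thus the common zero set of their minors of order $\dim\mathcal N$. This proves the claim.

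By the bound on $\mu$ in Lemma 7.1, the projection $\mathcal Z\to\mathcal U$ is proper. By Remmert's theorem, its image is an analytic subset of $\mathcal U$. The image is therefore either all of $\mathcal U$, or has no accumulation point in $\mathcal U$. The first possibility is excluded if (UC) holds for one $t$.

For $Y(t)=ty_e$ and $\mathcal I=\mathbb R$, (UC) holds at $t=0$. So it fails at only finitely many points of $[0,1/\varepsilon]$. ∎

## Appendix A. Auxiliary results

**(a) Carleman estimate** [N-R-T]. Let $\mathsf A$ be real, symmetric, Lipschitz and uniformly elliptic near $0$. There are a ball $B_R$, a Lipschitz weight $w$ with $C^{-1}|x|\le w(x)\le C|x|$, and $\alpha_0$, such that

$$
\int\big(\alpha w^{1-2\alpha}|\nabla z|^2+\alpha^3w^{-1-2\alpha}|z|^2\big)\le C\int w^{2-2\alpha}|\operatorname{div}(\mathsf A\nabla z)|^2\tag{A.1}
$$

for all $\alpha\ge\alpha_0$ and all complex $z\in H^2$ compactly supported in $B_R\setminus\{0\}$.

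**(b) The Laplacian** [Gri, Chapter 2]. Suppose $u\in H^1$, $\Delta u\in L^2$, and $u$ has zero Dirichlet or zero Neumann data on a $C^{1,1}$ graph. Then $u$ is locally $H^2$ up to the graph, with bound $C(\|\Delta u\|_{L^2}+\|u\|_{H^1})$. The constant depends only on the neighborhoods and on a bound for the $C^{1,1}$ norm of the graph.

**(c) The stationary Stokes problem** [A-G], [Ga, Chapter IV]. Let $j\ge1$ and $1<r<\infty$, and let the domain be bounded and of class $C^{\max(j-1,1),1}$. If $\int e=\int_\Gamma g\cdot\nu$, the problem

$$
-\Delta w+\nabla\pi=E,\qquad\operatorname{div}w=e,\qquad w|_\Gamma=g
$$

has a unique solution, with $\pi$ taken modulo constants, and

$$
\|w\|_{W^{j,r}}+\|\pi\|_{W^{j-1,r}/\mathbb C}\le C\big(\|E\|_{W^{j-2,r}}+\|e\|_{W^{j-1,r}}+\|g\|_{W^{j-1/r,r}}\big).
$$

The corresponding local estimates hold with lower order norms of the solution added on the right. By perturbation, these facts hold uniformly under small smooth deformations of a smooth domain and the addition of small smooth lower order terms.

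**(d) The Stokes semigroup** [F-S], [Fr]. On a bounded $C^{1,1}$ domain, $-A_r$ generates an analytic semigroup and has maximal $L^p$ regularity, for $1<p,r<\infty$. For $t\ge1$ and $j=0,1,2$, we have $\|(t+A_r)^{-1}\xi\|_{W^{j,r}}\le Ct^{j/2-1}\|\xi\|_{L^r}$. Lower order perturbations preserve analyticity and maximal regularity on finite intervals. Maximal regularity extends to $(0,\infty)$ if the semigroup is exponentially stable [Dore].

**(e) Analyticity.** Solutions of the Dirichlet problem for a Stokes system with analytic lower order coefficients and data are analytic up to an analytic boundary [Mo, Chapter 6]. The common zeros of any family of holomorphic functions form an analytic set. The image of an analytic set under a proper holomorphic map is analytic (Remmert's theorem). See [Chi].
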